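\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}

\title[Positive initial data and the Fujita exponent]{Positive initial data and the Fujita exponent of semilinear biharmonic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We ask for which $p$ every non-trivial non-negative initial datum leads to blow-up in the equation $u_t+\Delta^2u=|u|^{p-1}u$ on $\RR^N$. Scaling and local eventual positivity suggest the Fujita range $p\le 1+4/N$. We prove that for bounded data the threshold is instead $1+2^{-N/4+O(\log N)}$. We also show that for every power $(-\Delta)^\alpha$ with $\alpha>1$ there is a set of dimensions of density $1/2$ in which all small localised data give global solutions, at and slightly below the exponent $1+2\alpha/N$. The proofs rest on saddle point analysis of the heat kernel in high dimensions.
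\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the effect of positive initial data on solutions to semilinear biharmonic heat equations. The linear equation on $\RR^N$ has no maximum principle, but it is \emph{locally eventually positive}: a solution with a positive localised datum is positive on any given compact set after some time. This was discovered by Gazzola and Grunau~\cite{GG08} and developed in~\cite{FGG,FF}. Daners, Gl\"uck and Mui~\cite{DGM} explained it by showing that rescaled solutions converge locally uniformly to the mass of the datum.

One would like to know whether this weak positivity can replace the maximum principle in nonlinear problems. The basic test is Fujita's theorem~\cite{Fu,Ha,KST}, according to which every positive datum for $u_t-\Delta u=u^p$ leads to blow-up if $1<p\le1+2/N$. For $u_t+\Delta^2u=|u|^{p-1}u$ the corresponding exponent is $1+4/N$. Above it, small decaying data give global solutions~\cite{GG07}. At and below it, no global solution can \emph{remain} positive~\cite{EGKP}. To the best of our knowledge, it was not known for any $p$ in this range whether every solution that \emph{starts} positive blows up.

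We show that this is true for $p$ close to $1$, but that the range of such $p$ shrinks exponentially with the dimension, and we find the exact rate. We first state the results and then discuss earlier work.

\subsection{Main results}
For $\alpha>1$ and $p>1$ consider the problem
\begin{equation}\label{eq:main}
\begin{aligned}
\frac{\partial u}{\partial t}+(-\Delta)^\alpha u&=|u|^{p-1}u&&\text{on }(0,\infty)\times\RR^N,\\
u(0,\cdot)&=u_0&&\text{on }\RR^N
\end{aligned}
\end{equation}
with real $u_0\in L^\infty(\RR^N)$. It has a unique maximal mild solution that is bounded on compact time intervals. Either this solution is global, or its supremum norm blows up in finite time.

\begin{theorem}\label{thm:threshold}
Let $\alpha=2$. There are absolute constants $C_*$ and $N_*$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item If $N\ge1$ and
\[0<p-1\le(2N)^{-C_*}\,2^{-N/4},\]
then the solution to~\eqref{eq:main} blows up in finite time for every bounded $u_0\gneqq0$.
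\item If $N\ge N_*$ and
\[N^{104}\,2^{-N/4}\le p-1\le4/N,\]
then there is a smooth periodic $u_0$ with $\min u_0>0$ whose solution is global and tends to zero uniformly, at an exponential rate.
\end{enumerate}
\end{theorem}

Together with~\cite{GG07}, this places the critical exponent for bounded non-negative data at
\[1+2^{-N/4+O(\log N)}\qquad\text{rather than}\qquad1+4/N.\]
The reason is that the biharmonic heat kernel has integral $1$, whereas its $L^1$-norm is of order $2^{N/4}$. The mass of a solution is thus a small difference between large positive and negative parts. The nonlinearity weights these parts differently, by a relative amount of order $p-1$, and it can remove the whole mass once $(p-1)2^{N/4}$ is large.

The data in (ii) are specially constructed and do not decay. Our other results show that Fujita's theorem also fails for open sets of localised data, and for every $\alpha>1$. Let $F$ be the convolution kernel of $e^{-(-\Delta)^\alpha}$ and put
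\[p_F:=1+\frac{2\alpha}N,\qquad\kappa_N:=\int_{\RR^N}|F|^{p_F-1}F\,dx.\]

\begin{theorem}\label{thm:kappa}
Let $\alpha>1$ and let $a_1=-2.338\ldots$ be the first zero of the Airy function. There are numbers $C_N>0$ such that, as $N\to\infty$,
\[\kappa_N=C_N\Bigl[\sin\Bigl(\frac{\sqrt3}2|a_1|\Bigl(\frac{\alpha-1}{2\alpha}\Bigr)^{2/3}N^{1/3}+\frac{2\pi}3\Bigr)+o(1)\Bigr].\]
In particular, the set of dimensions with $\kappa_N<0$ has density $1/2$.
\end{theorem}

Let $X$ be the space with norm $\|v\|_X:=\|v\|_\infty+\int_{\RR^N}(1+|x|)|v|\,dx$.

\begin{theorem}\label{thm:small}
Let $\alpha>1$ and suppose that $\kappa_N<0$. Then there are $\delta>0$ and $p_1\in(1,p_F)$ such that the following holds for $p_1<p\le p_F$.
\begin{enumerate}[\upshape(i)]
\item The solution to~\eqref{eq:main} is global whenever $\|u_0\|_X\le\delta$.
\item Let $\varphi\in X$ with $\int\varphi\,dx>0$, and let $u_0=\lambda\varphi$ with $\lambda>0$ sufficiently small. Then there are $c_t>0$ such that $c_tu(t,\cdot)\to1$ locally uniformly as $t\to\infty$. For $p=p_F$ one can take
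\[c_t=\frac1{F(0)}\Bigl(\frac{2\alpha}N|\kappa_N|\,t\log t\Bigr)^{N/2\alpha}.\]
\end{enumerate}
\end{theorem}

In these dimensions the source term acts on the mass as an absorption. At $p=p_F$ the solution even decays faster than that of the linear equation.

\begin{remark}
We have not optimised the power $104$ or computed explicit dimensions. Two questions are left open: whether blow-up holds in the whole range $p\le1+4/N$ when $N$ is small, and whether the data in Theorem~\ref{thm:threshold}(ii) can be taken integrable.
\end{remark}

\begin{notation}
By $f\gneqq0$ we mean that $f\ge0$ and $f\ne0$. The kernel of $e^{-t(-\Delta)^\alpha}$ is $F_t$. The letters $c,C$ denote positive constants that may change from line to line. In Sections~\ref{sec:blowup} and~\ref{sec:periodic} they are absolute, $\alpha=2$, and
\[\eps:=p-1,\qquad\Lambda:=2^{N/4}.\]
\end{notation}

\subsection{Background on positivity and blow-up}
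For $\alpha\le1$ the kernel is positive, and Fujita's theorem holds with exponent $p_F$, see~\cite{Su}. For integers $\alpha\ge2$ it holds for the source $|u|^p$, as shown by Egorov, Galaktionov, Kondratiev and Pohozaev~\cite{EGKP} and in~\cite{GP}. That source has a sign, which is essential for the test function method; this reason for choosing it is stated in~\cite[Section~1.1]{GMP}. For the odd nonlinearity and $p>1+4/N$, local eventual positivity was obtained in~\cite{FGG}, and everywhere positive global solutions were constructed in~\cite{GMO}.

We use several known ideas. The integral $\kappa_N$ is the usual bifurcation coefficient at $p_F$, as in the work of Galaktionov with Harwin~\cite{GH} and Williams~\cite{GW}. Theorem~\ref{thm:small} is a centre manifold argument of that kind, and the new point is that its hypothesis can hold. The proof of Theorem~\ref{thm:threshold}(i) combines majorising kernels in the spirit of~\cite{GP} with a localised form of Levine's energy argument~\cite{Le}. We also rely on Lieb's theorem on Gaussian kernels~\cite{Li} and on the method of Chester, Friedman and Ursell~\cite{CFU} and Bleistein~\cite{Bl} for coalescing saddle points. For the ordinary saddle point method and Airy functions we refer to~\cite{Ol}.

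\section{Local eventual positivity of solutions}

The main results have two consequences for positivity in the range $p\le p_F$. Firstly, local eventual positivity does not force blow-up.

\begin{corollary}
The global solutions in Theorem~\ref{thm:small}(ii) are locally eventually positive.
\end{corollary}
\begin{proof}
On each compact set we have $c_tu(t,\cdot)\ge1/2$ for large $t$.
\end{proof}

Secondly, the property can be lost even when the datum has a positive lower bound.

\begin{corollary}
The global solutions in Theorem~\ref{thm:threshold}(ii) are not locally eventually positive.
\end{corollary}
\begin{proof}
Otherwise $u(t,\cdot)>0$ on a closed period cell for all large $t$. By Jensen's inequality the mean $\bar u>0$ then satisfies $\bar u'\ge\bar u^p$, so it blows up.
\end{proof}

\section{Blow-up of solutions with positive initial data}\label{sec:blowup}

\subsection{The kernel as a superposition of Gaussians}
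For $\re z>0$ let $G_z(x):=(4\pi z)^{-N/2}e^{-|x|^2/4z}$ and $S(z):=|z|/\re z$, and let $G_0$ be the Dirac measure. Then
\begin{equation}\label{eq:modG}
|G_z|=S(z)^{N/2}G_{|z|^2/\re z}.
\end{equation}
Put $a=a(t):=\sqrt{Nt/2}$. Taking Fourier transforms shows that
\begin{equation}\label{eq:rep}
F_t=\sqrt{\frac N{8\pi}}\int_\RR e^{Nw^2/8}\,G_{aw}\,dr,\qquad w=1+ir.
\end{equation}
With $m:=(1+r^2)/2$ and $I(m):=m-1-\log m$ we have
\begin{equation}\label{eq:weight}
|e^{Nw^2/8}|\,S(w)^{N/2}=\Lambda e^{-NI(m)/4},\qquad\sqrt N\int_\RR e^{-NI(m)/4}\,dr\le C.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $t>0$.
\begin{enumerate}[\upshape(i)]
\item For $j\ge0$ we have $|F_t*G_j|\le\int G_b\,d\nu(b)$, where $\nu$ is a positive measure on $[a+j,\infty)$ of mass at most $C\Lambda\exp(-c_0Nj/(a+j))$ and $c_0>0$ is absolute.
\item $\|\partial^\beta F_t\|_1\le C\Lambda t^{-|\beta|/4}$ for $0\le|\beta|\le3$.
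\end{enumerate}
\end{lemma}
\begin{proof}
(i) Convolve~\eqref{eq:rep} with $G_j$ and use~\eqref{eq:modG}. We have $S(aw+j)^2=1+a^2r^2/(a+j)^2\le S(w)^2$. For $|r|\ge1/2$ this improves to $S(w)^2(1-\frac j{5(a+j)})$, while for $|r|\le1/2$ we have $I(m)\ge c$. Now apply~\eqref{eq:weight}.

(ii) Since $G_z$ is a product of one-dimensional Gaussians, $\|\partial^\beta G_z\|_1\le CS(z)^{N/2}(\re z)^{-|\beta|/2}$. Apply~\eqref{eq:weight} again.
\end{proof}

\subsection{Growth and blow-up of solutions}
We show that the solution grows almost like $e^t$ for a long time, and that such growth cannot stop.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(i)]
Put $\ell:=\log(1/\eps)$ and $T:=\ell^3$. If $C_*$ is large, then $\ell$ exceeds any given absolute constant, $N\le6\ell$ and $\eps\Lambda\ell^7\le1$. Suppose that $u$ is global.

\paragraph{Step 1}
Let $R:=\eps^{-2}$ and $[v]:=\|G_R*|v|\|_\infty$, so that $[k*v]\le\|k\|_1[v]$. The scaling $u\mapsto\varkappa^{4/\eps}u(\varkappa^4t,\varkappa x)$ turns $[u_0]$ into $\varkappa^{4/\eps}\|G_{\varkappa^2R}*u_0\|_\infty$. As $4/\eps>N$, this takes every positive value, so we may assume $[u_0]=1$. We claim that
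\begin{equation}\label{eq:growth}
\sup_{1\le t\le2}\|u(t)\|_\infty\le e^{C\ell^2}\qquad\text{and}\qquad\|u(T)\|_\infty\ge\tfrac12e^T.
\end{equation}
From $G_b\le(1+R/b)^{N/2}G_b*G_R$ and Lemma~\ref{lem:kernel}(i) we obtain
\begin{equation}\label{eq:smooth}
\|F_t*v\|_\infty\le e^{C\ell^2}t^{-N/4}[v]\qquad(0<t\le1).
\end{equation}
The function $v:=e^{-t}u$ solves $v_t+\Delta^2v=f:=(|u|^\eps-1)v$. Write $\underline t:=\min\{t,1\}$, and let $T'\le T$ be maximal with $\|u(t)\|_\infty\le e^{2T}\underline t^{-N/4}$ on $(0,T']$. Since $(1-s^\eps)s\le\eps$ for $s\in[0,1]$, on this interval
\[|f|\le\omega(t)(|v|+1),\qquad\omega(t):=(e^{2T}\underline t^{-N/4})^\eps-1,\qquad\int_0^T\omega\,dt\le C\eps T^2\le\frac C{\Lambda\ell}.\]
Duhamel's formula gives $\sup[v]\le C\Lambda+C\ell^{-1}(\sup[v]+1)$. Hence $[v]\le C\Lambda$ and $\int_0^{T'}[f]\,dt\le C/\ell$.

Next start Duhamel's formula at time $t-\underline t/2N$ and use~\eqref{eq:smooth}. For $Z:=\sup_{t\le T'}\underline t^{N/4}\|v(t)\|_\infty$ this gives $Z\le e^{C\ell^2}+C\ell^{-1}(Z+1)$. Thus $Z\le e^{C\ell^2}$, which proves $T'=T$ and the first part of~\eqref{eq:growth}.

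Finally, $F_t*G_R-G_R=-\int_0^tF_s*\Delta^2G_R\,ds$ and $|\Delta^2G_R|\le CN^2\Lambda^2R^{-2}G_{2R}$. For $t\le T$ it follows that $|F_t*G_R-G_R|\le k*G_R$, where $\|k\|_1\le CTN^2\Lambda^3R^{-2}\le1/4$. Because $u_0\ge0$, we have $\|G_R*u_0\|_\infty=1$, and so
\[\|v(T)\|_\infty\ge\|G_R*v(T)\|_\infty\ge1-\frac14-\frac54\int_0^T[f]\,dt\ge\frac12.\]

\paragraph{Step 2}
For $k\ge0$ let $t_k$ be the first time after $2$ at which $\|u\|_\infty$ equals $M_k:=2^{k/\eps}e^{T/2}$, or $\infty$ if there is none. By~\eqref{eq:growth}, $t_0\le T$. We show that
\begin{equation}\label{eq:tk}
t_k\le\tfrac12\eps^{-3}\quad\Longrightarrow\quad t_{k+1}\le t_k+C\eps^{-2}2^{-k/2}.
\end{equation}
By induction $(t_k)$ is then bounded, which contradicts global existence.

Let $t^*:=\min\{t_{k+1},\eps^{-3}\}$ and $r:=2^k\eps^{-5}$. Let $\varrho$ be any translate of $\prod_i(2r)^{-1/2}\operatorname{sech}(x_i/r)$, so that $\int\varrho^2=1$. Put
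\[\|v\|_*:=\sup_\varrho\|\varrho v\|_2,\qquad Y(t):=\sup_{1\le s\le t}\|u(s)\|_*^2.\]
On $[1,t^*]$ we have $|u|^\eps\le2^{k+2}$. Duhamel's formula and Lemma~\ref{lem:kernel}(ii) give, both for $\|\cdot\|_*$ and for $\|\cdot\|_\infty$,
\begin{equation}\label{eq:der}
\|\partial^\beta u(t)\|\le C\Lambda2^k\sup_{t-1\le s\le t}\|u(s)\|\qquad(|\beta|\le3,\ 2\le t\le t^*).
\end{equation}
Hence $w:=\varrho u$ solves $w_t+\Delta^2w=|u|^\eps w+g$ with
\[\|g\|_2\le CN^2\Lambda2^kr^{-1}Y^{1/2}\le\eps^3Y^{1/2}.\]
Set $y:=\|w\|_2^2$, $P:=\int\varrho^2|u|^{p+1}$ and $E:=\frac12\|\Delta w\|_2^2-\frac1{p+1}P$. By maximal $L^2$-regularity we may differentiate, and we find
\[E'=-\|w_t\|_2^2+\langle g,w_t\rangle\le\tfrac14\|g\|_2^2,\qquad y'=-4E+\frac{2\eps}{2+\eps}P+2\langle g,w\rangle.\]
By~\eqref{eq:growth} and Duhamel's formula on $[1,2]$ we have $E(2)\le e^{C\ell^2}$. Jensen's inequality gives $P\ge y^{1+\eps/2}$. Therefore
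\begin{equation}\label{eq:ode}
y'\ge\tfrac23\eps\,y^{1+\eps/2}-e^{C\ell^2}-3\eps^3Y\qquad\text{on }[2,t^*].
\end{equation}
By~\eqref{eq:der}, $|u(t_k)|\ge M_k/2$ on a cube of side $\eps^22^{-k}$. Thus
\[Y(t_k)\ge\tfrac14M_k^2(\eps^74^{-k-1})^N\ge Y_k:=e^{T/2}2^{k/\eps}>Y(2).\]
Consider the first time at which $Y$ reaches a value $\bar Y\ge Y_k$, and choose $\varrho$ with $y\ge\bar Y/2$ at that time. As long as $Y\le2\bar Y$ and $t\le t^*$, \eqref{eq:ode} yields $y'\ge c\eps\bar Y^{1+\eps/2}$. So within time $C\eps^{-1}\bar Y^{-\eps/2}$ either $Y$ doubles or $t^*$ is reached. Since $Y(t^*)<\infty$, summing over $\bar Y=2^jY_k$ gives $t^*\le t_k+C\eps^{-2}2^{-k/2}$. This proves~\eqref{eq:tk}.
\end{proof}

\section{Global solutions with periodic initial data}\label{sec:periodic}

In this section we prove Theorem~\ref{thm:threshold}(ii). Throughout, $N$ is large and all estimates are uniform in $0<\eps\le4/N$. A quantity is \emph{negligible} if it is $O(N^{-j}\Lambda)$ for every $j$. We write
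\[|v|^\eps v=v+\eps h(v),\qquad h(v):=\eps^{-1}(|v|^\eps-1)v.\]
As $N\to\infty$, $h$ tends to $h_0(v):=v\log|v|$ locally uniformly. We have
\begin{equation}\label{eq:hprod}
h(vv')=|v|^\eps v\,h(v')+h(v)\,v'.
\end{equation}
Moreover $|h|\le1$ on $[-1,1]$, and $0\le h'(v)\le|v|^\eps(1+\log|v|)$ for $|v|\ge1$. So for fixed $B\ge1$
\begin{equation}\label{eq:hlip}
|h(v)-h(v')|\le N^{4B+2}(|v-v'|+1)\qquad\text{if }|v|,|v'|\le N^{BN}.
\end{equation}

We look for a linear solution $v$ with positive datum for which $\iint h(v)$ is negative and almost as large as $\Lambda$. Such solutions oscillate rapidly in $|x|$, which normally makes this integral negligible. The cancellation fails where the complex amplitude of the oscillation vanishes, and we arrange one such point.

\subsection{A parametrised family of linear solutions}
Fix an integer $k\ge\max\{112,14/c_0\}$. For $\gamma\in[0,16]$ let
\[g(s):=c_g\,e^{-s}\bigl(1+e^{\pi+\gamma/N-s}\bigr)\bigl(1+e^{\pi-2s}\bigr)^k=\sum_{j=1}^{2k+2}c_je^{-js},\]
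with $c_g$ chosen so that $g(0)=1$. The $c_j$ are positive with sum $1$. Near the ray $\arg s=\pi/4$ the function $g$ has only two zeros: a simple one at $s_0+\gamma/N$, where $s_0:=\pi(1+i)$, and one of order $k$ at $s_0/2$. The first will produce negative mass. The second makes the solution small at the time when the translates used in Section~\ref{sec:random} begin to overlap. Define
\[V_t:=\sum_jc_j\,F_t*G_j,\qquad\lambda:=\sqrt{\frac N{8t}}=\frac N{4a},\qquad y:=\frac{\lambda|x|^2}{N^2}.\]
Let $D(\lambda,y)\,dy$ be the image of the measure $V_t\,dx$ under $x\mapsto y$. We call $\{|y-1|\le N^{-1/3}\}$ the \emph{shell}, and we let $W_t$ equal $V_t$ on the shell and $0$ elsewhere.

\begin{lemma}\label{lem:wkb}
The following holds uniformly for $0<\lambda\le k\log N$ and $\gamma\in[0,16]$.
\begin{enumerate}[\upshape(i)]
\item $\|V_t-W_t\|_1$ is negligible, and $|D|\le CN\Lambda$ on the shell.
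\item For real $y$ near $1$,
\[D=N^{1/2}\Lambda\re\bigl(e^{N\Psi(y)}b_N(\lambda,y)\bigr)+O(\Lambda e^{-cN}).\]
Here $b_N$ is holomorphic in $y$ on a fixed disc about $1$. On this disc, with $s:=\lambda w(y)$ and for every $J$,
\begin{equation}\label{eq:expansion}
b_N=B_0(y)g(s)+\sum_{1\le j<J}N^{-j}\sum_{l\le2j}B_{jl}(y)\lambda^lg^{(l)}(s)+O(N^{-J}).
\end{equation}
The functions $\Psi,w,B_0,B_{jl}$ are holomorphic and independent of $N$ and $\gamma$, $B_0$ has no zeros, and
\[\re\Psi(1)=0,\quad\Psi'(1)=\tfrac i2,\quad\re\Psi''(1)=-\tfrac15,\quad w(1)=1+i,\quad\frac{w'(1)}{w(1)}=\frac{2+i}5.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Convolve~\eqref{eq:rep} with $G_j$, replace $w$ by $w-j/a$, and move the contour back to $\re w=1$. Polar coordinates and Stirling's formula then give
\[D=\frac{e_NN\Lambda}y\int_\RR e^{N\Phi(w,y)}\sum_jc_je^{-j\lambda w+2j^2\lambda^2/N}\,dr,\qquad\Phi:=\frac{w^2}8-\frac yw+\frac12\log\frac{\sqrt2\,ey}w,\]
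where $e_N$ has an expansion in powers of $1/N$ with positive leading term. The sum is bounded for $\re w>0$, and it equals $\sum_l(2\lambda^2/N)^lg^{(2l)}(\lambda w)/l!$. A calculation shows that
\[\re\Phi(1+ir,y)=-\tfrac14I(m)-\tfrac12I(y/m).\]
This implies (i). It also shows that for $y$ near $1$ only neighbourhoods of $w=1\pm i$ matter, and their contributions are complex conjugates.

The saddle point equation is $w^3-2w+4y=0$. It has a holomorphic solution with $w(1)=1+i$, and $\Phi_{ww}(1+i,1)=(3+i)/4$. Put $\Psi(y):=\Phi(w(y),y)$, so that $\Psi'=1/(2y)-1/w$. The stated values follow. Define $b_N$, also for complex $y$, by the integral over a short fixed vertical segment centred at $w(y)$. Then~\eqref{eq:expansion} is the saddle point expansion.
\end{proof}

\subsection{Analysis of the nonlinear mass production}
Let $\mathcal B$ be the ball of radius $N\sqrt{2/\pi}$, and put
\[L:=N^2,\qquad K:=\lceil L^N/|\mathcal B|\rceil,\qquad\rho:=K/L^N.\]
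Then $1\le\rho|\mathcal B|\le2$ and $\rho^{-1/N}\le4\sqrt N$. The image of $\rho\,dx$ under $x\mapsto y$ is
\begin{equation}\label{eq:volume}
\rho|\mathcal B|\,\frac N{2y}\Bigl(\frac{\pi y}{2\lambda}\Bigr)^{N/2}dy=:\frac{N^{-1/2}\Lambda}{E(\lambda,y)}\,dy.
\end{equation}
Let $\mathcal I$ be the interval of times with $\pi/2+N^{-1/4}\le\lambda\le k\log N$.

\begin{proposition}\label{prop:mass}
There is $\gamma\in[0,16]$ such that
\[\int_{\mathcal I}\int_{\RR^N}\rho\,h(W_t/\rho)\,dx\,dt\le-N^{-2}\Lambda.\]
\end{proposition}
\begin{proof}
\emph{Step 1.} On the shell $V_t/\rho=E\,(U+O(e^{-cN}))$, where $U:=\re(Ne^{N\Psi}b_N)$. Every $y$-derivative of $E^\eps$, including that of order zero, is $O(\lambda^2)$, and those of $h(E)/E$ are $O(N^2)$.

Let $\chi\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$. We have $|U|\le CNe^{-cN(y-1)^2}$, and $h$ is $\frac12$-H\"older continuous on $[-CN,CN]$ with constant $O(N)$. So at negligible cost we may drop the term $O(e^{-cN})$ and insert the factor $\chi(N^{1/3}(y-1))$. By~\eqref{eq:hprod},
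\[h(EU)/E=E^\eps h(U)+Uh(E)/E.\]
Since $\Psi'(1)\ne0$, repeated integration by parts in $y$ shows that the last term contributes a negligible amount. As $|dt|=\frac14N\lambda^{-3}d\lambda$, it suffices to find $\gamma$ with
\begin{equation}\label{eq:goal}
\iint\chi\bigl(N^{1/3}(y-1)\bigr)\lambda^{-3}E^\eps\,h(U)\,dy\,d\lambda\le-cN^{-2}.
\end{equation}

Because $\im(w'/w)(1)=1/5$, the map $(\lambda,y)\mapsto s$ is injective on the region of integration, with Jacobian bounded below. By~\eqref{eq:expansion} there are constants $\beta_0\ne0$ and $\beta_1$, independent of $N$ and $\gamma$, such that
\begin{equation}\label{eq:local}
Nb_N=\beta_0\zeta+O(1/N)\quad\text{for bounded}\quad\zeta:=N(s-s_0)-\gamma+\beta_1.
\end{equation}
We split~\eqref{eq:goal} into an inner and an outer part by means of $\chi(|\zeta|/R)$, where $R$ is large and fixed.

\emph{Step 2.} We claim that the outer part is at most $CN^{-2}/R$ in modulus, with $C$ independent of $R$. Let $|\zeta|\ge R/2$, and note that $|\zeta|\le CN\log N$. Take $J=2k$ in~\eqref{eq:expansion}. Relative to $B_0g(s)$, the remaining terms are
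\begin{itemize}
\item $O(1/|\zeta|)$ if $|\lambda-\pi|\le1$, since then $|g(s)|\ge c|\zeta|/N$;
\item $O(N^{-1/2})$ if $\lambda\le\pi-1$, since then $|s-s_0/2|\ge cN^{-1/4}$;
\item $O(\lambda^2/N)$ if $\lambda\ge\pi+1$, since then $|g^{(l)}(s)|\le C_l|g(s)|$ and $|g(s)|\ge cN^{-k}$.
\end{itemize}
The same holds on the complex disc of radius $d:=|\zeta|^{1/4}/N$ about $y$. On the shell $N(\Psi'-i/2)=O(N^{2/3})=o(1/d)$. It follows that
\[A:=Ne^{N(\Psi(y)-iy/2)}b_N\]
differs on this disc from its value at the centre by at most half the modulus of that value. Cauchy's estimate gives $|\partial_y^j\log A|\le C_jd^{-j}$ for $j\ge1$. Also $|A|\le C|\zeta|$.

Write $U=|A|\cos\Theta$ with $\Theta:=Ny/2+\arg A$, so that $\partial_y\Theta\ge N/4$. By~\eqref{eq:hprod},
\[h(U)=h(|A|)\,|\cos\Theta|^\eps\cos\Theta+|A|\,h(\cos\Theta).\]
Both periodic functions of $\Theta$ are bounded with mean zero, so they have bounded periodic primitives of all orders. Their coefficients, multiplied by the cut-offs and by $\lambda^{-3}E^\eps$, have $j$-th $y$-derivatives $O(|\zeta|^2d^{-j})$. Each integration by parts in $y$ therefore gains a factor $(Nd)^{-1}=|\zeta|^{-1/4}$. After twenty steps the integrand is $O(|\zeta|^{-3})$. Since $dy\,d\lambda\le CN^{-2}d\zeta$, where $d\zeta$ is area measure, the claim follows.

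\emph{Step 3.} For $|\zeta|\le R$ we have $N(y-1)=5\im\bigl((\zeta+\gamma-\beta_1)/s_0\bigr)+o(1)$. Identify $\CC$ with $\RR^2$ and define $\xi\ne0$ by $\xi\cdot\zeta=\frac52\im(\zeta/s_0)$. Then~\eqref{eq:local} gives
\[U=|\beta_0|\re\bigl(e^{i\vartheta+i\xi\cdot\zeta}\zeta\bigr)+o(1),\qquad\vartheta=\vartheta_N-\frac{5\gamma}{4\pi},\]
with $\vartheta_N$ independent of $\gamma$. The choice of $\gamma\in[0,16]$ allows any value of $\vartheta$ modulo $2\pi$. Moreover $E^\eps=E(\pi,1)^\eps(1+o(1))$ and $1\le E(\pi,1)^\eps\le C$. Up to a factor comparable to $N^{-2}$, the inner part is thus $\mathcal H_R(\vartheta)+o(1)$, where
\[\mathcal H_R(\vartheta):=\int_\CC\chi(|\zeta|/R)\,h_0\bigl(|\beta_0|\re(e^{i\vartheta+i\xi\cdot\zeta}\zeta)\bigr)\,d\zeta.\]
The coefficient of $e^{i\vartheta}$ in the Fourier series of $\mathcal H_R$ is
\[\frac{|\beta_0|}2\int_\CC\chi(|\zeta|/R)\,\zeta\,(\log|\zeta|+\mathrm{const})\,e^{i\xi\cdot\zeta}\,d\zeta.\]
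Away from $\xi=0$, the distributional Fourier transform of $\log|\zeta|$ is $-2\pi|\xi|^{-2}$ and that of $\zeta$ vanishes. So as $R\to\infty$ the modulus of this coefficient tends to $2\pi|\beta_0||\xi|^{-3}>0$. Since $\mathcal H_R(\vartheta+\pi)=-\mathcal H_R(\vartheta)$, we get $\min\mathcal H_R\le-c$ for all large $R$. Fix $R$ so large that the outer part is dominated, and choose $\gamma$ so that $\vartheta$ is a minimiser. This proves~\eqref{eq:goal}.
\end{proof}

\subsection{Periodic superposition}\label{sec:random}
Let $\TT:=(\RR/L\mathbb Z)^N$ with normalised measure, and write $\bar v$ for the mean of $v$. Put $T:=N^{10}$ and define $q$ by $1/q=1-300/N$.

\begin{proposition}\label{prop:torus}
There is a smooth function $\mu$ on $\TT$ with $0<\mu\le N^{2N}$ and $\bar\mu=1$ such that $v(t):=e^{-t\Delta^2}(\mu-1)$ satisfies
\[\mathcal J:=\int_0^T\overline{h(v(t))}\,dt\le-N^{-3}\Lambda,\qquad\mathcal N:=\int_0^T\|v(t)\|_{L^q(\TT)}\,dt\le N^{38}\Lambda.\]
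\end{proposition}
\begin{proof}
Take $\gamma$ from Proposition~\ref{prop:mass}, and let $x_1,\dots,x_K$ be independent uniformly distributed points of $\TT$. For a function $W$ on $\RR^N$ with periodisation $\widetilde W$, put $\Sigma[W]:=\rho^{-1}\sum_i\widetilde W(\cdot-x_i)$. Its distribution is the same at every point of $\TT$, and
\begin{equation}\label{eq:moments}
\EE\Sigma[W]=\int W,\qquad\EE|\Sigma[W]|\le\|W\|_1,\qquad\operatorname{Var}\Sigma[W]\le\rho^{-1}\|\widetilde W\|_\infty\|W\|_1.
\end{equation}
Let $\mu:=\Sigma[V_0]$, so that $v=\Sigma[V_t]-1$. Comparing sums with integrals gives
\begin{equation}\label{eq:theta}
\|\widetilde G_b\|_\infty\le\bigl((4\pi b)^{-1/2}+L^{-1}\bigr)^N.
\end{equation}
Hence $\mu\le N^{2N}$, and $\Sigma[|V_t|]\le C\Lambda N^{2N}$ by Lemma~\ref{lem:kernel}(i). So below we can use~\eqref{eq:hlip} with constant $N^{14}$.

\emph{Step 1.} We show that $\EE|\Sigma[V_t]|\le N^{-27}\Lambda$ for $t\notin\mathcal I$. If $\lambda\ge k\log N$, then $N/(a+1)\ge2k\log N$, and Lemma~\ref{lem:kernel}(i) applies. If $|\lambda-\pi/2|\le N^{-1/4}$, then~\eqref{eq:expansion} gives $|b_N|\le CN^{-k/4}$ on the shell, so $\|V_t\|_1\le CN^{1/2-k/4}\Lambda$.

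For smaller $\lambda$ we use the variance in~\eqref{eq:moments} and $\int V_t=1$. If $\frac1{100}\le\lambda\le\pi/2-N^{-1/4}$, the shell lies in one period cell, and $\rho^{-1}\|W_t\|_\infty\le\Lambda e^{-cN^{3/4}}$ by~\eqref{eq:volume} and Lemma~\ref{lem:wkb}(i). If $\lambda\le\frac1{100}$, then $a\ge25N$, and $\rho^{-1}\|\widetilde V_t\|_\infty\le C\Lambda2^{-N}$ by~\eqref{eq:theta} and Lemma~\ref{lem:kernel}(i). In both cases $\EE|\Sigma[V_t]|$ is negligible.

\emph{Step 2.} Let $t\in\mathcal I$, and let $X_1,\dots,X_K$ be the terms of $\Sigma[W_t]$ at a fixed point. By~\eqref{eq:volume}, $\sum_i\mathbb P(X_i\ne0)\le e^{-cN^{3/4}}$. By~\eqref{eq:hlip},
\[\Bigl|h\Bigl(\sum_iX_i\Bigr)-\sum_ih(X_i)\Bigr|\le2N^{14}\sum_{i\ne j}\bigl(|X_i|+1_{\{X_i\ne0\}}\bigr)1_{\{X_j\ne0\}}.\]
The right hand side has negligible expectation, by independence. Hence $\EE h(v)$ differs negligibly from $\sum_i\EE h(X_i)=\int\rho\,h(W_t/\rho)\,dx$. With Step~1 and Proposition~\ref{prop:mass} we obtain $\EE\mathcal J\le-\frac12N^{-2}\Lambda$.

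\emph{Step 3.} For independent $Y_i\ge0$ and $1<q\le2$, the inequality
\[\Bigl(\sum_iY_i\Bigr)^q\le\sum_iY_i^q+\sum_iY_i\Bigl(\sum_{j\ne i}Y_j\Bigr)^{q-1}\]
and Jensen's inequality give $\EE(\sum Y_i)^q\le\sum\EE Y_i^q+(\sum\EE Y_i)^q$. Thus by~\eqref{eq:theta}
\[\bigl(\EE\,\Sigma[G_b]^q\bigr)^{1/q}\le1+\bigl(\rho^{-1}\|\widetilde G_b\|_\infty\bigr)^{300/N}\le C(1+N/b)^{150}.\]
Minkowski's inequality and Lemma~\ref{lem:kernel}(i) yield
\[\EE\|v(t)\|_q\le1+C\Lambda e^{-c_0N/(a+1)}\Bigl(1+\frac N{a+1}\Bigr)^{150}\le C\Lambda.\]
So $\EE\mathcal N\le CN^{10}\Lambda$, and for some choice of the points $\mathcal J+N^{-13}\mathcal N\le-N^{-3}\Lambda$. For every choice $\|v(t)\|_1\le C\Lambda$, whence $|\mathcal J|\le N^{25}\Lambda$. Both assertions follow.
\end{proof}

\subsection{The nonlinear problem}
To remove the mass we need a coupling slightly larger than $1/\Lambda$, which is too large for a perturbation argument in $L^1$. The next lemma shows that $L^q$ is better by a large power of $N$.

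\begin{lemma}\label{lem:Lq}
For all $t>0$, the norm of $e^{-t\Delta^2}$ on $L^q(\TT)$ is at most $CN^{-150}\Lambda$.
\end{lemma}
\begin{proof}
Cutting off periodic functions to large cubes reduces the claim to $\RR^N$. Let $\theta:=300/N$. By Lieb's theorem~\cite[Theorem~4.1]{Li}, the norm on $L^q(\RR)$, $1<q<\infty$, of an operator with a centred complex Gaussian kernel can be computed on centred complex Gaussians. In one dimension $\|G_{z'}\|_q^2=c_qS(z')^{1-2\theta}(\re z')^{-\theta}$. With $\tau:=\re z'/\re(z+z')$ we have $S(z+z')\le\tau S(z')+(1-\tau)S(z)$. If $S(z)\ge\sqrt5/2$, it follows that
\[\frac{\|G_{z+z'}\|_q^2}{\|G_{z'}\|_q^2}\le\bigl(\tau+(1-\tau)S(z)\bigr)\tau^\theta\le S(z)e^{-c\tau}\tau^\theta\le S(z)(C\theta)^\theta.\]
Applying this in each variable, convolution with $G_z$ has norm at most $CN^{-150}S(z)^{N/2}$ on $L^q(\RR^N)$. Use this in~\eqref{eq:rep} for $|r|\ge1/2$. By~\eqref{eq:weight}, the part $|r|\le1/2$ contributes $O(\Lambda e^{-cN})$.
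\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(ii)]
Put $\sigma:=4N^3/\Lambda$ and $\eta:=\sigma/\eps\le N^{-100}$. We seek $u=\eta^{1/\eps}w$, where
\[w_t+\Delta^2w=\eta|w|^\eps w=\eta w+\sigma h(w)\qquad\text{on }(0,\infty)\times\TT.\]

\paragraph{Step 1}
Let $M:=N^{10N}$ and $f(w):=\min\{|w|,M\}^\eps w$, which has Lipschitz constant at most $2N^{40}$. Let $Qw:=w-\bar w$, and let $v$ be as in Proposition~\ref{prop:torus}. Consider
\[w(t)=v(t)+\eta\int_0^te^{-(t-s)\Delta^2}Qf(w(s))\,ds-\eta\int_t^\infty\overline{f(w(s))}\,ds.\]
The first non-zero eigenvalue of $\Delta^2$ on $\TT$ exceeds $2N^{-8}$. So in the norm $\sup_te^{t/N^8}\|w(t)\|_2$ the right hand side is a contraction with constant $4\eta N^{48}\le1/2$. Its fixed point satisfies
\begin{equation}\label{eq:decay}
\|w(t)\|_2\le2N^{2N}e^{-t/N^8}.
\end{equation}
It solves $w_t+\Delta^2w=\eta f(w)$ with $w(0)=\mu-1+\bar w(0)$. As $f$ is Lipschitz and $w(0)$ is bounded, $w$ is bounded on compact time intervals.

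\paragraph{Step 2}
We show that $|w|\le M$. We have $|\eta f(w)-\eta w|\le\sigma N^{42}(|w|+1)$. Let $t_0:=N^{-46}$. By Parseval's identity and $|\xi|^4\ge\sum\xi_i^4$,
\[\|e^{-t_0\Delta^2}\|_{L^2\to L^\infty}\le(1+Lt_0^{-1/4})^{N/2}\le N^{7N}.\]
Apply Duhamel's formula for $e^{t(\eta-\Delta^2)}$ on $[\max\{t-t_0,0\},t]$. By~\eqref{eq:decay} and Lemma~\ref{lem:kernel},
\[\|w(t)\|_\infty\le CN^{9N}+C\Lambda\sigma N^{42}t_0\Bigl(1+\sup_{s\le t}\|w(s)\|_\infty\Bigr).\]
Since $\Lambda\sigma N^{42}t_0=4/N$, we get $|w|\le M$. Thus $u$ is a bounded global solution of~\eqref{eq:main}. Its gradient is bounded for $t\ge1$, so~\eqref{eq:decay} implies exponential decay in $L^\infty$.

\paragraph{Step 3}
It remains to show that $w(0)>0$. We have
\begin{equation}\label{eq:mean}
e^{-\eta t}\bar w(t)=e^{-\eta T}\bar w(T)-\sigma\int_t^Te^{-\eta s}\,\overline{h(w)}\,ds,
\end{equation}
where $|\bar w(T)|\le1$ by~\eqref{eq:decay}, and
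\[e^{-\eta t}Qw(t)=v(t)+\sigma\int_0^te^{-(t-s)\Delta^2}e^{-\eta s}Qh(w)\,ds.\]
Let $\delta:=\sup_{t\le T}\|e^{-\eta t}w(t)-v(t)\|_q$. Lemma~\ref{lem:Lq} and~\eqref{eq:hlip} give
\[\delta\le1+CN^{-150}\Lambda\sigma N^{42}(\mathcal N+T\delta+T)\le1+N^{-100}(N^{38}\Lambda+T\delta+T).\]
Hence $\delta\le N^{-61}\Lambda$. Using~\eqref{eq:hlip} once more,
\[\Bigl|\int_0^Te^{-\eta s}\,\overline{h(w)}\,ds-\mathcal J\Bigr|\le CN^{42}(T\delta+T+\eta T\mathcal N)\le CN^{-9}\Lambda.\]
As $\sigma\mathcal J\le-4$, formula~\eqref{eq:mean} yields $\bar w(0)\ge2$. Therefore $w(0)\ge\mu+1>1$.
\end{proof}

\section{Global solutions with small initial data}\label{sec:small}

From now on $\alpha>1$ is arbitrary, and the auxiliary notation of the previous sections is no longer in force.

\subsection{Asymptotic behaviour of solutions}
\begin{proof}[Proof of Theorem~\ref{thm:small}]
Here constants depend on $N$ and $\alpha$, and are uniform for $p$ near $p_F$. Write
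\[u(t,x)=(1+t)^{-1/(p-1)}v\bigl(\tau,(1+t)^{-1/2\alpha}x\bigr),\qquad\tau:=\log(1+t),\]
and put $d:=\frac1{p-1}-\frac N{2\alpha}\ge0$. Then
\[v(\tau)=e^{d\tau}\mathcal S(\tau)u_0+\int_0^\tau e^{d(\tau-s)}\mathcal S(\tau-s)\bigl(|v|^{p-1}v\bigr)(s)\,ds,\]
where $\mathcal S(\tau)v(y):=\int F_{1-e^{-\tau}}(y-e^{-\tau/2\alpha}z)v(z)\,dz$. This semigroup preserves integrals and fixes $F$. The standard bound $|F|+|\nabla F|\le C(1+|y|)^{-N-2\alpha}$ gives $\|F_s(\cdot-z)-F_s\|_X\le C|z|$ for $s\in[\frac12,1]$. Consequently $\|\mathcal S(\tau)w\|_X\le Ce^{-\tau/2\alpha}\|w\|_X$ if $\int w=0$.

Decompose $v=mF+w$ with $m:=\int v$. Let $\kappa(p):=\int|F|^{p-1}F$ and $\gamma:=1/(4\alpha)$. For $p$ near $p_F$ we have $\kappa(p)\le\kappa_N/2$, $d\le\gamma/4$ and, for $\tau\ge\tau_1\ge0$,
\begin{align}
m'&=dm+\kappa(p)|m|^{p-1}m+O\bigl((|m|+\|w\|_X)^{p-1}\|w\|_X\bigr),\label{eq:m}\\
\|w(\tau)\|_X&\le Ce^{-\gamma(\tau-\tau_1)}\|w(\tau_1)\|_X+C\int_{\tau_1}^\tau e^{-\gamma(\tau-s)}(|m|+\|w\|_X)^p\,ds.\label{eq:w}
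\end{align}

(i) Fix a small $r>0$, put $\delta:=r^{p_F}$, and choose $p_1$ so that $d\le|\kappa_N|r^{p_F-1}/4$. As long as $|m|\le r$ and $\|w\|_X\le r$, \eqref{eq:w} gives $\|w\|_X\le Cr^p<r$. If $|m|$ reaches $r$, then~\eqref{eq:m} gives $|m|'\le\kappa_Nr^p/4+Cr^{2p-1}<0$, which is impossible at the first such time. So $v$ remains bounded.

(ii) For fixed $\tau$ we have $v(\tau)/\lambda\to e^{d\tau}\mathcal S(\tau)\varphi$ in $X$ as $\lambda\to0$. Choosing $\tau_1$ large and then $\lambda$ small, we get $m>0$ and $\|w\|_X\le r^{p-1}m$ at time $\tau_1$. As long as $\|w\|_X\le m$, \eqref{eq:m} gives $|m'|\le\gamma m/2$, and then~\eqref{eq:w} gives
\begin{equation}\label{eq:cone}
\frac{\|w(\tau)\|_X}{m(\tau)}\le Ce^{-\gamma(\tau-\tau_1)/2}r^{p-1}+C\int_{\tau_1}^\tau e^{-\gamma(\tau-s)/2}m^{p-1}\,ds\le Cr^{p-1}.
\end{equation}
These bounds therefore hold for all $\tau\ge\tau_1$, and $v(\tau,0)\ge mF(0)/2$. Duhamel's formula on $[\tau-1,\tau]$ yields $\|\nabla v\|_\infty\le Cm$ for large $\tau$. So the assertion holds with $c_t=1/u(t,0)$ for large $t$.

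If $p=p_F$, then $m'\le-cm^p$, so $m\to0$. By~\eqref{eq:cone}, $\|w\|_X=o(m)$. Then~\eqref{eq:m} gives $m^{1-p}\sim(p-1)|\kappa_N|\tau$, which is the stated rate.
\end{proof}

\subsection{The kernel and its Mellin transform}
In the rest of the paper constants depend only on $\alpha$. Put
\[n:=\frac N2,\qquad b:=1-\frac1\alpha,\qquad\nu:=\frac\alpha N,\qquad p:=p_F=1+2\nu.\]
For $x\in\RR$ let $D(x):=|S^{N-1}|\,|y|^NF(y)$, where $|y|=2n^{(1+b)/2}\alpha^{1/2\alpha}e^{x/2}$. Then $\kappa_N$ is a positive multiple of
\begin{equation}\label{eq:IN}
I_N:=\int_\RR|D|^{p-1}D\,e^{-\alpha x}\,dx.
\end{equation}
The Fourier transform of $|y|^{s-N}$ gives, for $0<\re s<N+2\alpha$,
\[\int_{\RR^N}F(y)|y|^{s-N}dy=2^{s-N}\frac{\Gamma(s/2)\,\Gamma(1+\frac{N-s}{2\alpha})}{\Gamma(N/2)\,\Gamma(1+\frac{N-s}2)}.\]
We invert this Mellin transform with $s=N\sigma$ and use Stirling's formula. The result is
\begin{equation}\label{eq:mellin}
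\begin{gathered}
D(x)=\frac N{2\pi i}\int_{\re\sigma=1}A_n(\sigma)e^{n\Phi(\sigma,x)}\,d\sigma,\\
\Phi(\sigma,x):=\sigma\log\sigma-b(1-\sigma)\log(1-\sigma)+(1-\sigma)(x+1+b).
\end{gathered}
\end{equation}
Here $A_n$ is holomorphic off $(-\infty,0]\cup[1,\infty)$, real on $(0,1)$, and tends locally uniformly to $(\alpha\sigma)^{-1/2}$. It is uniformly bounded wherever $\sigma$ stays away from $0$ and the arguments of $\sigma$ and $1-\sigma$ stay away from $\pm\pi$.

Let $g(x)$ be the same integral along the ray $1+e^{3\pi i/4}[0,\infty)$, and put $g^*(x):=\overline{g(\bar x)}$. These are entire functions. Rotating the contour gives $D=g+g^*$ on $\RR$, and we use this to define $D$ on $\CC$.

We have $\Phi_\sigma=\phi(\sigma)-x$ with $\phi(\sigma):=\log\sigma+b\log(1-\sigma)$. The critical point of $\phi$ is $\sigma_0:=1/(1+b)$. Put
\[x_0:=\phi(\sigma_0),\qquad\psi_0:=\Phi(\sigma_0,x_0)=b-\log(1+b)>0.\]
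In the upper half-plane $\im\phi'<0$, so $\phi$ is injective there. Its boundary values show that the image is the strip $-b\pi<\im x<\pi$ slit along $(-\infty,x_0]$. Let $\sigma(x)$ be the inverse map and
\[\Psi(x):=\Phi(\sigma(x),x)=\log\sigma(x)+(1+b)(1-\sigma(x)).\]
Then $\Psi'=1-\sigma(x)$, so $\re\Psi$ is strictly increasing in $\im x$. It is negative on the lower edge of the strip, where $\sigma>1$. On $(x_0,\infty)$ the function $\re\Psi'$ vanishes only where $\sigma=1+i\tan(b\pi/2)$. Thus $\re\Psi$ first increases from $\psi_0$ and then decreases to $-\infty$. Let $x_1>x_0$ be the point with $\re\Psi(x_1)=\psi_0/2$.

\begin{lemma}\label{lem:saddle}
Every $x'\ne x_0$ with $\re x'\ge x_0$ and $|\im x'|<b\pi$ has a neighbourhood on which, uniformly,
\[g(x)=\sqrt n\,B(x)e^{n\Psi(x)}(1+o(1))+O(e^{n\psi_0/4}),\]
with $B$ holomorphic and non-zero. Moreover, for real $x$,
\begin{equation}\label{eq:tails}
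|D(x)|\le\begin{cases}Cne^{n\psi_0+n(1-\sigma_0)(x-x_0)}&\text{if }x\le x_0,\\Cne^{n\psi_0/2}&\text{if }x\ge x_1.\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
In the upper half-plane, $\re\Phi$ is strictly concave along lines of direction $e^{3\pi i/4}$, because its second derivative is $\im\phi'$. Take the ray of this direction that starts at a real point $\varsigma$ and passes through $\sigma(x')$. On it $\re\Phi(\cdot,x')$ has a strict non-degenerate maximum at $\sigma(x')$.

Along the real axis, $\re\Phi(\cdot,x')$ has derivative $\log(|\sigma||1-\sigma|^b)-\re x'$. If $\varsigma<1$, this is non-positive between $\varsigma$ and $1$, since $\re x'\ge x_0$ and $\re\sigma(x')<\varsigma$. If $\varsigma>1$, it is increasing on $(1,\varsigma)$. In both cases $\re\Phi\le\max\{0,\re\Phi(\varsigma,x')\}$ on the segment from $1$ to $\varsigma$. Push this segment slightly into the upper half-plane and continue along the ray. The saddle point method on this contour gives the first assertion.

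For $x\le x_0$ use the rays $\sigma_0+e^{\pm3\pi i/4}[0,\infty)$ in~\eqref{eq:mellin}. On them $\re\Phi(\sigma,x_0)\le\psi_0$ and $\re(1-\sigma)\ge1-\sigma_0$. For all large $x$ use the path from $1$ to $2+i$ to $2+i\infty$, on which $\re\Phi\le\psi_0/2-c\im\sigma$. The remaining compact interval of values $x\ge x_1$ is covered by the first assertion.
\end{proof}

At $x_0$ two saddle points coalesce. Put $\omega:=(1+b)(2b)^{-1/3}$ and
\[\mathcal A(z):=\frac1{2\pi i}\int_{+\infty}^{\infty e^{2\pi i/3}}e^{-zt-t^3/3}\,dt=e^{i\pi/3}\Ai(e^{i\pi/3}z).\]
Then $\mathcal A+\mathcal A^*=\Ai(-\,\cdot)$. The zeros of $\mathcal A$ are simple and lie on the ray $\arg z=2\pi/3$. The only one with $\re z\ge-3/2$ is $z_*:=|a_1|e^{2\pi i/3}$.

\begin{lemma}\label{lem:airy}
On a fixed disc about $x_0$ we have $g=n^{2/3}P_ne^{n\theta}\,\hat g$, where
\[\hat g(x)=\mathcal A(z)+n^{-1/3}Q_n(x)\mathcal A'(z)+O(e^{-cn}),\qquad z:=n^{2/3}\zeta(x).\]
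The functions $\theta,\zeta,P_n,Q_n$ are holomorphic and real for real $x$. The $Q_n$ are uniformly bounded, and $P_n$ converges uniformly to a function that is positive at $x_0$. Moreover
\[\theta(x_0)=\psi_0,\quad\theta'(x_0)=1-\sigma_0,\quad\zeta(x_0)=0,\quad\zeta'(x_0)=1/\omega.\]
\end{lemma}
\begin{proof}
Integrate from $1$ to $\sigma_0$ and then in the direction $e^{3\pi i/4}$. On this path $\re\Phi(\cdot,x_0)$ has a strict maximum at $\sigma_0$. So up to an exponentially small error only a neighbourhood of $\sigma_0$ matters. At $(\sigma_0,x_0)$ we have $\Phi_\sigma=\Phi_{\sigma\sigma}=0$, $\Phi_{\sigma\sigma\sigma}=-2\omega^3$ and $\Phi_{\sigma x}=-1$. By~\cite{CFU} there is a holomorphic substitution $t=t(\sigma,x)$, real for real arguments, with $t=0$ and $t_\sigma=\omega$ at $(\sigma_0,x_0)$, such that
\[\Phi=\theta(x)-\zeta(x)t-t^3/3.\]
Differentiating in $x$ gives the values of $\theta'$ and $\zeta'$.

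Write the amplitude $A_n\,d\sigma/dt$ as $P(x)+Q(x)t+(t^2+\zeta)R(t,x)$. The first two terms give multiples of $\mathcal A$ and $\mathcal A'$. Integration by parts replaces the third by $n^{-1}\partial_tR$, with exponentially small boundary terms. Repeat this $j=\lfloor cn\rfloor$ more times, shrinking the $t$-disc by $c/j$ each time. By Cauchy's estimate each step multiplies the supremum of the amplitude by at most $Cj/n$, which is below $1/2$ if $j/n$ is small. The last remainder is exponentially small on a sufficiently small disc about $x_0$.
\end{proof}

\subsection{The sign of the critical coefficient}
The integrand of~\eqref{eq:IN} is not analytic. We write it as the real part of an analytic function and move the contour until it meets the first zero of $g$.

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
Put
\[Z:=n^{2/3}\frac{x-x_0}\omega,\qquad x_-:=x_0-\tfrac32\omega n^{-2/3},\qquad\Lambda_n:=\omega(1-\sigma_0)n^{1/3}=(b/2)^{2/3}N^{1/3}.\]
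For $x_-\le\xi\le x_1$ let $\eta(\xi)\in[0,b\pi)$ be defined by $\re\Psi(\xi-i\eta(\xi))=\psi_0/2$. Let
\[\Omega:=\{\xi+i\eta:x_-\le\xi\le x_1,\ 0\le\eta\le\eta(\xi)\}.\]
We fix a small $\delta>0$ and a large $R$. We call the parts of $\Omega$ with $|Z|\le R$ and $|Z|\ge R$ inner and outer.

\paragraph{Step 1}
We claim that $0<|g^*|\le|g|$ on the outer part, with strict inequality off the real axis. For $|x-x_0|\ge\delta$ this follows from Lemma~\ref{lem:saddle} and the monotonicity of $\re\Psi$. Close to the real axis one uses $g'/g=n(1-\sigma(x))+O(1)$.

For $|x-x_0|\le\delta$ we have $0\le\arg z\le7\pi/12$. On a neighbourhood of this region and its reflection, with $|\arg z|\le5\pi/8$, Lemma~\ref{lem:airy} and the asymptotics of $\Ai$ give
\begin{equation}\label{eq:airyasym}
\hat g=\frac{e^{i\pi/4}}{2\sqrt\pi}\,z^{-1/4}e^{-\frac23iz^{3/2}}(1+\epsilon),
\end{equation}
with $\epsilon$ holomorphic and $|\epsilon|\le1/2$. By Cauchy's estimate,
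\[\log|g/g^*|\ge\tfrac43|z|^{3/2}\sin(\tfrac32\arg z)-C\arg z,\]
which proves the claim for large $R$.

On the inner part, $\hat g\to\mathcal A(Z)$ and $\hat D:=\hat g+\hat g^*\to\Ai(-Z)$. By Hurwitz's theorem $g^*$ has no zero there, the zeros of $D$ are real, and $g$ has exactly one zero. By Lemma~\ref{lem:airy} this zero lies at
\begin{equation}\label{eq:zero}
Z_*=z_*-n^{-1/3}Q_n(x_0)+O(n^{-2/3}),\qquad Q_n(x_0)\in\RR.
\end{equation}
On $\RR$ the Wronskian gives $\im(\mathcal A'\overline{\mathcal A})=-1/(4\pi)$. Hence $|g^*|<|g|$ also just above the real axis in the inner part.

\paragraph{Step 2}
Let $\mathrm B:=\int_0^1(s(1-s))^\nu ds$. For real $x$ define, with principal powers,
\begin{equation}\label{eq:H}
H:=\frac1{\mathrm B}\int_0^{g^*}\bigl(w(D-w)\bigr)^\nu dw=\frac{g^*(gg^*)^\nu}{\mathrm B}\int_0^1(1-s)^\nu\Bigl(1+s\frac{g^*}g\Bigr)^\nu ds.
\end{equation}
The first integrand is holomorphic for $\re w$ between $0$ and $D$. The substitution $w\mapsto D-w$ shows that $\bar H$ is the same integral from $g^*$ to $D$. Therefore
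\[2\re H=|D|^{p-1}D.\]
By Step~1, the last expression in~\eqref{eq:H} extends $H$ holomorphically to the outer part and to a one-sided neighbourhood of $[x_-,x_1]$, continuously up to the boundary. On the outer part $|H|\le C|g^*|$, because $|g|\le e^{Cn}$.

Near $x_0$ we have $D>0$. With $\upsilon:=g/D$, \eqref{eq:H} gives
\begin{equation}\label{eq:Hode}
(H/D^p)'=-\mathrm B^{-1}\bigl(\upsilon(1-\upsilon)\bigr)^\nu\upsilon'.
\end{equation}
Slit $\Omega$ along the horizontal segment from its left side to $Z_*$. The interior is then simply connected and contains no zeros of $g$, $g^*$ or $D$. So~\eqref{eq:Hode} continues $H$ to all of it.

Put $\hat H:=(n^{2/3}P_ne^{n\theta})^{-p}H$. Since $\nu\to0$, \eqref{eq:Hode} shows that $\hat H\to\mathcal A^*$ uniformly on the inner part of the left side. Integrating~\eqref{eq:Hode} from $Z_*$ shows that near the slit
\[\hat H=H_1-(Z-Z_*)^{1+\nu}H_2,\]
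where $H_1,H_2$ are holomorphic across the slit and $H_2\to\mathcal A(Z)/(Z-z_*)$ uniformly. The value of $\hat H$ on the lower bank minus that on the upper bank is thus
\begin{equation}\label{eq:jump}
2i\sin(\pi\nu)\,(Z-Z_*)|Z-Z_*|^\nu H_2(Z).
\end{equation}

\paragraph{Step 3}
Apply Cauchy's theorem to $He^{-\alpha x}$ on the slit domain. On the upper boundary $|H|\le Cne^{n\psi_0/2}$. On the left side,
\begin{equation}\label{eq:error}
|H|\le Cn\,e^{n\psi_0-\frac32\Lambda_n}.
\end{equation}
Indeed, for $|x-x_0|\ge\delta$ we have $\re\Psi(\bar x)\le\psi_0-c$. For $|x-x_0|\le\delta$ we have $n\re\theta=n\psi_0-\frac32\Lambda_n+O(n|x-x_0|^2)$. This error is $o(1)$ on the inner part. On the outer part it is absorbed by the bound $|\hat g^*|\le Ce^{-cn|x-x_0|^{3/2}}$ from~\eqref{eq:airyasym}. By~\eqref{eq:tails}, the part of~\eqref{eq:IN} outside $[x_-,x_1]$ is also bounded by the right hand side of~\eqref{eq:error}.

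On the slit, $pn\theta=pn\psi_0+\Lambda_nZ+o(1)$. Moreover $\int_{-\infty}^0s|s|^\nu e^{\Lambda_ns}ds\sim-\Lambda_n^{-2}$. By~\eqref{eq:jump} and~\eqref{eq:zero}, the slit contributes
\[-i\,C_N'\,\mathcal A'(z_*)\,e^{i\Lambda_n\im z_*}(1+o(1)),\qquad\text{where }C_N'\ge cn^{-5/3}e^{n\psi_0-\frac12|a_1|\Lambda_n}.\]
As $|a_1|<3$, this dominates~\eqref{eq:error}. Finally, $\mathcal A'(z_*)=e^{2\pi i/3}\Ai'(a_1)$ with $\Ai'(a_1)>0$, and $\im z_*=\frac{\sqrt3}2|a_1|$. Taking real parts gives the asymptotic formula. The assertion on density follows because, for every $\beta>0$, the sequence $(\beta N^{1/3})$ is equidistributed modulo $2\pi$.
\end{proof}

\end{document}
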